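\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}

\newcommand{\U}{{\rm U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\CS}{{\rm CS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE $(2,0)$ theory on singular circle fibrations}

\vspace*{12mm}{\bf Abstract:}
\end{center}
We study the five-dimensional gauge theory associated with $(2,0)$ theory on a Lorentzian six-manifold with a spacelike circle action that may have fixed points. Unbroken supersymmetry forces the fixed locus to be a timelike surface of Kaluza-Klein monopole type. For every such geometry we show that the Yang-Mills action of Linander and Ohlsson, completed by a level one gauged WZW term on this surface, is locally finite, gauge invariant, conformally invariant and supersymmetric on an explicit class of fields. We then prove a sharp removable singularity theorem. A solution of the non-abelian field equations that is less singular than a self-dual string by any positive power, together with its derivatives, is gauge equivalent to a smooth solution in six dimensions. We also prove local existence and uniqueness for the initial value problem across the fixed locus. As a consequence, the chiral WZW field is determined by the bulk gauge field and carries no independent local degrees of freedom.

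\newpage
\hrule
\tableofcontents
\vspace*{6mm}
\hrule

\section{Introduction}
When the six-dimensional $(2,0)$ theory~\cite{Witten95} is compactified on a circle, its low energy limit is five-dimensional supersymmetric Yang-Mills theory~\cite{Seiberg}. Building on~\cite{Witten09}, Linander and Ohlsson~\cite{LO} constructed this gauge theory for a Lorentzian manifold $M_6$ with a free spacelike circle action and an arbitrary invariant metric. Their action has since been coupled to background supergravity fields~\cite{CJ} and adapted to Killing vectors that are not spacelike~\cite{LambertOrchard,Gustavsson20}. In this paper we drop the assumption that the circle acts freely, a problem posed at the end of~\cite{LO}.

Witten~\cite{Witten09} showed that a fixed locus $W$ of codimension four produces a gauge anomaly. It is cancelled by a chiral WZW model on $W$, the counterpart of the fermions at a D4-D6 intersection~\cite{DHSV}. To our knowledge, the solutions and the supersymmetry of the coupled system have been analysed only for a flat surface times a (multi-)Taub-NUT space~\cite{Ohlsson,BakGustavsson,LambertOwen,Gustavsson22}, and these analyses give different pictures. Ohlsson~\cite{Ohlsson} argued that the WZW current needs its own initial data. Lambert and Owen~\cite{LambertOwen} instead identified the chiral modes with BPS solitons of the bulk gauge field. Gustavsson~\cite{Gustavsson22} found that the singularity also breaks supersymmetry, and restored it with a supersymmetric WZW model and a scalar mass term on $W$.

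We treat a general metric and a general circle action. The behaviour of the fields at $W$ is measured by a number $s$, which we call their order. If $r$ is the radius of the circle, order $s$ means that, up to smooth terms, the gauge field, scalars and spinors on $M_6$ obey
\[
A=O(r^{s-1})\,,\qquad \Phi=O(r^{s-2})\,,\qquad \Psi=O(r^{s-5/2})\,,
\]
with corresponding bounds on derivatives. We first show that a single invariant conformal Killing spinor forces every fixed point to be of Kaluza-Klein monopole type. The action of~\cite{LO} plus one gauged WZW term is then locally finite, gauge invariant and conformally invariant for $s>1$, and supersymmetric for $s>3/2$. This extends the main result of~\cite{LO} from free actions to all spacelike circle actions that preserve a conformal Killing spinor.

Our central result is that these conditions lose no solutions of positive order. Every solution of order $s>0$ is gauge equivalent to one that is smooth on $M_6$ and has a smooth self-dual three-form. The statement holds for the full non-linear equations, with no BPS condition or symmetry ansatz, and it fails at $s=0$. We also show that smooth initial data evolve uniquely for a short time, without any boundary condition at $W$. It follows that the chiral WZW field is a parallel frame for the bulk connection. The picture found for BPS configurations on multi-Taub-NUT in~\cite{LambertOwen} therefore holds for all these solutions and geometries.

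In section~\ref{sec:regular} we write the theory of~\cite{LO} in six-dimensional notation. Section~\ref{sec:geometry} describes the fixed locus and the classes of fields near it. The action and its symmetries are the subject of section~\ref{sec:action}, and its solutions are analysed in section~\ref{sec:dynamics}. The appendix contains our conventions and a derivation of the one supersymmetry identity we need. The treatment is classical throughout.

\section{The gauge theory away from the fixed points}
\label{sec:regular}
This section reviews known material in a form suited to fixed points. The theory is that of~\cite{LO}. The six-dimensional form of its field equations is due to Lambert and Papageorgakis~\cite{LP} in flat space and to Gustavsson~\cite{Gustavsson18,Gustavsson20} in curved space.

\subsection{The action}
Let $M_6$ be a connected, oriented and time-oriented Lorentzian spin manifold with an effective conformal action of $\U(1)$ that lifts to spinors. By averaging over the circle we choose a metric $G$ in the conformal class for which the generator $k$, of period $2\pi$, is Killing. We assume that $k$ is spacelike wherever it is non-zero. This is automatic if $M_6$ has no closed causal curves. Away from the zero set $W$ of $k$ we define
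\begin{equation}
r=|k|\,,\qquad \theta=k^\flat/r^2\,,\qquad \cF=d\theta\,.
\end{equation}
A form is called basic if it is invariant and annihilated by $\iota_k$. The form $\cF$ is basic, and every basic six-form vanishes. We represent fields on $M_5=M_6/\U(1)$ by invariant fields on $M_6$, so orbits with finite stabilizer need no separate treatment.

The gauge group $\cG$ is either $\U(1)$ or compact, simple and simply connected. The positive invariant inner product $\la\,,\ra$ on its Lie algebra is normalized so that $\frac{1}{8\pi^2}\int\la F\wedge F\ra$ is the instanton number. In order to write Chern-Simons forms we take the gauge bundle to be trivial; the analysis at $W$ is local. The fields are a basic connection $A$, five invariant adjoint scalars $\Phi^I$ and an invariant adjoint chiral spinor $\Psi$. With $D=\nabla+[A,\cdot\,]$ we have $D\iota_k=-\iota_kD$ on invariant forms. The three-form
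\begin{equation}
\label{eq:H}
H=\theta\wedge F+*(\theta\wedge F)\,,\qquad F=dA+\tfrac12[A\wedge A]\,,
\end{equation}
is the unique solution on $M_6\setminus W$ of
\begin{equation}
\label{eq:FH}
H=*H\,,\qquad F=\iota_kH\,.
\end{equation}
The action is
\begin{equation}
\label{eq:S0}
S_0=\frac{1}{8\pi^3}\int_{M_6\setminus W}{\cal L}\,,\qquad
{\cal L}=L\,\vol-\frac12\,\theta\wedge\Big(\la F\wedge H\ra+\cF\wedge\CS(A)\Big)\,,
\end{equation}
where $\CS(A)=\la A\wedge dA\ra+\frac13\la A\wedge[A\wedge A]\ra$ and
\begin{align}
L={}&-\frac12\la D_M\Phi^I,D^M\Phi^I\ra-\frac{R}{10}\la\Phi^I,\Phi^I\ra+\frac i2\la\bar\Psi,\slashed D\Psi\ra\nonumber\\
&+\frac i2\la\bar\Psi,\Gamma^I\slashed k\,[\Phi^I,\Psi]\ra-\frac{r^2}{4}\la[\Phi^I,\Phi^J],[\Phi^I,\Phi^J]\ra\,.
\end{align}
Here $R$ is the scalar curvature of $G$. For a free circle action, integration over the fibre gives the action of~\cite{LO} for the fields $\phi=r\Phi$ and $\psi=r\Psi$, up to conventions and total derivatives. The overall factor is chosen so that an instanton carries one unit of momentum along the fibre.

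\subsection{Equations of motion and supersymmetry}
We will need the total derivatives in the variation of ${\cal L}$. They are
\begin{equation}
\label{eq:varL}
\delta{\cal L}=\cE+d\Theta+\frac12\,\theta\wedge\cF\wedge d\la A\wedge\delta A\ra\,,
\end{equation}
with
\begin{align}
\cE&=\Big(\la\delta\Phi^I,E^I\ra+i\la\overline{\delta\Psi},E_\Psi\ra\Big)\vol-\la\theta\wedge\delta A\wedge E_H\ra\,,\\
\Theta&=\la\theta\wedge\delta A\wedge H\ra+\iota_X\vol\,,\qquad
X^M=\frac i2\la\bar\Psi,\Gamma^M\delta\Psi\ra-\la\delta\Phi^I,D^M\Phi^I\ra\,,
\end{align}
and
\begin{align}
E^I&=D^MD_M\Phi^I-\frac R5\Phi^I+r^2[\Phi^J,[\Phi^J,\Phi^I]]-\frac i2[\bar\Psi,\Gamma^I\slashed k\Psi]\,,\nonumber\\
E_\Psi&=\slashed D\Psi+\Gamma^I\slashed k\,[\Phi^I,\Psi]\,,\label{eq:E}\\
E_H&=DH-*(k^\flat\wedge j)\,,\qquad j_M=-[\Phi^I,D_M\Phi^I]-\frac i2[\bar\Psi,\Gamma_M\Psi]\,.\nonumber
\end{align}
The gauge field part of (\ref{eq:varL}) follows from
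\[
\delta\CS=2\la\delta A\wedge F\ra-d\la A\wedge\delta A\ra\,,\qquad DH=\cF\wedge F+D*(\theta\wedge F)\,,
\]
and the vanishing of the basic six-form $\la\cF\wedge\delta A\wedge*(\theta\wedge F)\ra$. Since $\iota_kDH=-DF=0$, the four-form $E_H$ is basic. The equations of motion on $M_6\setminus W$ are therefore
\begin{equation}
\label{eq:eom}
E^I=0\,,\qquad E_\Psi=0\,,\qquad E_H=0\,.
\end{equation}
Although the action is singular on $W$, the system consisting of (\ref{eq:FH}) and (\ref{eq:eom}) is polynomial in $k$.

A supersymmetry parameter is an invariant conformal Killing spinor of chirality opposite to that of $\Psi$,
\begin{equation}
\label{eq:cks}
\nabla_M\epsilon=\Gamma_M\eta\,,\qquad
\pounds_k\epsilon=k^M\nabla_M\epsilon+\tfrac14\nabla_Mk_N\Gamma^{MN}\epsilon=0\,.
\end{equation}
It acts by
\begin{align}
\delta\Phi^I&=i\bar\epsilon\,\Gamma^I\Psi\,,\qquad \delta A_M=i\bar\epsilon\,\Gamma_{MN}k^N\Psi\,,\nonumber\\
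\delta\Psi&=\frac1{12}\slashed H\epsilon+D_M\Phi^I\Gamma^M\Gamma^I\epsilon-4\Phi^I\Gamma^I\eta+\frac12[\Phi^I,\Phi^J]\Gamma^{IJ}\slashed k\epsilon\,.\label{eq:susy}
\end{align}
For this variation one has, off shell and on $M_6\setminus W$,
\begin{equation}
\label{eq:local}
\cE=\nabla_M\Big(i\la\overline{\delta\Psi},\Gamma^M\Psi\ra\Big)\vol\,.
\end{equation}
This is the supersymmetry found in~\cite{LO} with the surface term kept. It is derived in the appendix.

\section{Singular circle fibrations}
\label{sec:geometry}
We now allow $W$ to be non-empty. We determine its geometry and then specify how fields may behave near it.

\subsection{Geometry of the fixed locus}
A general circle action can have fixed loci of codimension two, or of codimension four with arbitrary coprime weights. Supersymmetry leaves only one of these possibilities. \emph{If (\ref{eq:cks}) has a non-zero solution, then each component of $W$ is a timelike surface, and the circle acts on its normal spaces as $z\mapsto e^{i\varphi}z$ on $\mathbb C^2$.}

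To see this, take $p\in W$. The circle acts on $T_pM_6$ through a compact subgroup of the Lorentz group. It therefore fixes a timelike plane and rotates two orthogonal spacelike planes with integer weights $n_1\geq n_2\geq0$. An isometry is determined by its one-jet at $p$, so effectiveness gives $\gcd(n_1,n_2)=1$. At $p$ the Lie derivative on spinors is algebraic, with eigenvalues $\frac i2(\pm n_1\pm n_2)$. It annihilates both $\epsilon(p)$ and $\eta(p)=\frac16\slashed\nabla\epsilon(p)$. A conformal Killing spinor on a connected manifold is determined by these two values (see~\cite{BaumSurvey}), so they are not both zero. Hence $n_1=n_2=1$. The exponential map at $p$ is equivariant, which proves the claim.

From now on we assume that $W$ has this form, whether or not supersymmetry is present. The normal exponential map and a local unitary frame give coordinates $(y^a,z^i)$, with $a=0,1$ and $i=1,\dots,4$. In these coordinates $W=\{z=0\}$, the circle acts linearly on $z$, and
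\begin{equation}
\label{eq:fermi}
G_{ij}=\delta_{ij}+O(|z|)\,,\qquad G_{ai}=O(|z|)\,,\qquad r=|z|\big(1+O(|z|)\big)\,.
\end{equation}
We orient the normal bundle by its complex structure, and $W$ so that the product orientation is that of $M_6$.

There are many supersymmetric examples besides products with Taub-NUT. Take a strictly pseudoconvex hypersurface in $\mathbb C^3$ that is invariant under $(w_1,w_2,w_3)\mapsto(e^{i\varphi}w_1,e^{-i\varphi}w_2,w_3)$ and meets the $w_3$-axis. Its Fefferman space is a Lorentzian six-manifold with canonical, hence invariant, conformal Killing spinors~\cite{Baum}. The action preserves the holomorphic volume form, so it fixes the Fefferman fibres over the axis. A neighbourhood of these fibres satisfies our assumptions.

\subsection{Fields near the fixed locus}
\label{sec:fields}
Let $\cS^\gamma$ be the space of functions that are smooth off $W$ and satisfy, locally along $W$,
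\begin{equation}
|\partial_y^\alpha\partial_z^\beta f|\leq C_{\alpha\beta}\big(1+|z|^{\gamma-|\beta|}\big)
\end{equation}
for all multi-indices $\alpha,\beta$. These are spaces of conormal functions (cf.~\cite{Hormander}). They accommodate expansions in arbitrary powers and logarithms of $r$, with coefficients depending smoothly on $y$ and the angles. For tensors and spinors we use components in a frame that is smooth across $W$. When fermions are present, the fields take values in a finite-dimensional Grassmann algebra and the bounds apply to each coefficient.

The spaces $\cS^\gamma$ shrink as $\gamma$ grows, and the Leibniz rule gives
\begin{gather}
\partial_y\cS^\gamma\subset\cS^\gamma\,,\qquad \partial_z\cS^\gamma\subset\cS^{\gamma-1}\,,\qquad z\,\cS^\gamma\subset\cS^{\gamma+1}\,,\nonumber\\
\cS^\gamma\cS^{\gamma'}\subset\cS^{\min(\gamma,\gamma',\gamma+\gamma')}\,.\label{eq:rules}
\end{gather}
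In particular, each factor of $k$ raises the index by one, while $\theta\in\cS^{-1}$ and $\cF\in\cS^{-2}$. For $\gamma>0$ an element of $\cS^\gamma$ is continuous across $W$ and has a smooth restriction to $W$. A function that lies in every $\cS^\gamma$ has bounded derivatives of all orders, so it extends smoothly.

We say that a configuration, or a variation, has \emph{order $s$} if
\begin{equation}
\label{eq:order}
A\in\cS^{s-1}\,,\qquad \Phi\in\cS^{s-2}\,,\qquad \Psi\in\cS^{s-5/2}\,.
\end{equation}
It then also has every lower order. For $0<s\leq2$, equations (\ref{eq:H}) and (\ref{eq:rules}) give $F\in\cS^{s-2}$ and $H\in\cS^{s-3}$. Off shell, $H$ can diverge like $1/r$ even when $A$ is smooth.

Two facts govern integration by parts. First, the tube $|z|=\rho$ has volume $O(\rho^3)$ over compact subsets of $W$, so a five-form that is $o(r^{-3})$ leaves no surface term at $W$. Second, a compactly supported basic two-form $\beta\in\cS^\gamma$ with $\gamma>0$ satisfies
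\begin{equation}
\label{eq:residue}
\int_{M_6\setminus W}\theta\wedge\cF\wedge d\beta=4\pi^2\int_W\beta\,.
\end{equation}
Indeed, $\cF\wedge\cF\wedge\beta=0$, so the integral outside the tube equals the integral of $\theta\wedge\cF\wedge\beta$ over the outward oriented surface $|z|=\rho$. Rescale this surface to $|z|=1$ and let $\rho\to0$. The form $\beta$ converges uniformly to its restriction to $W$, which is a top form on $W$. By (\ref{eq:fermi}), $\theta$ converges with its derivatives to a form that restricts to the Hopf connection $\theta_0$ on each normal three-sphere. Since $\int_{S^3}\theta_0\wedge d\theta_0=4\pi^2$, we obtain (\ref{eq:residue}).

\section{Yang-Mills theory on the singular fibration}
\label{sec:action}
We can now write the complete action and establish its symmetries. Our concern is the behaviour at $W$ and not at infinity. Finiteness therefore means local integrability, and we only consider variations for which the variation of the integrand has compact support. This support may meet $W$.

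\subsection{The action and its variation}
Let $h:W\to\cG$ be smooth. On $W$ we define
\begin{equation}
J=dh\,h^{-1}\,,\qquad B=h^{-1}(A+J)h\,,
\end{equation}
where $A$ is pulled back to $W$. The action is
\begin{equation}
\label{eq:S}
S=S_0-\frac1{8\pi}\int_W\la B\wedge*_WB\ra-\frac1{4\pi}\int_W\la A\wedge J\ra+S_{\rm WZ}[h]\,.
\end{equation}
The Wess-Zumino functional is specified by its variation,
\begin{equation}
\label{eq:WZ}
\delta S_{\rm WZ}=\frac1{8\pi}\int_W\la\delta h\,h^{-1},[J\wedge J]\ra\,.
\end{equation}
The terms on $W$ form the level one gauged WZW functional of~\cite{Witten92}, whose use at a fixed locus was proposed in~\cite{Witten09}.

Consider fields and variations of order $s$ with $1<s\leq2$. The kinetic terms in ${\cal L}$ are $O(r^{2s-6})$, the Yukawa term is $O(r^{3s-6})$, the quartic term is $O(r^{4s-6})$ and the Chern-Simons term is $O(r^{s-5})$. Thus ${\cal L}=O(r^{s-5})$, which is integrable in four transverse dimensions. Hence \emph{$S$ is locally finite on fields of order $s>1$.}

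In the same way $\cE=O(r^{s-5})$ and $\Theta=O(r^{s-4})$, so $\Theta$ leaves no surface term. By (\ref{eq:residue}), the last term of (\ref{eq:varL}) contributes $\frac1{4\pi}\int_W\la A\wedge\delta A\ra$ to $\delta S_0$. At fixed $h$ the terms on $W$ in (\ref{eq:S}) contribute
\[
\frac1{4\pi}\int_W\Big(\la *_WB\wedge h^{-1}\delta A\,h\ra+\la J\wedge\delta A\ra\Big)\,.
\]
The full variation at fixed $h$ is therefore
\begin{equation}
\label{eq:varS}
\delta S=\frac1{8\pi^3}\int_{M_6\setminus W}\cE+\frac1{4\pi}\int_W\la(B+*_WB)\wedge h^{-1}\delta A\,h\ra\,.
\end{equation}

\subsection{Gauge and conformal invariance}
Let $\lambda\in\cS^s$ be an invariant gauge parameter, acting by $\delta A=D\lambda$, by $\delta h=-\lambda h$ and by conjugation on the matter fields. The form $B$ is invariant. In $S_0$ only the Chern-Simons term varies, with $\delta\CS=d\la A\wedge d\lambda\ra$, and (\ref{eq:residue}) gives
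\begin{equation}
\delta S_0=-\frac1{4\pi}\int_W\la A\wedge d\lambda\ra\,.
\end{equation}
From $\delta J=-d\lambda-[\lambda,J]$ and $dJ=\frac12[J\wedge J]$ we find
\begin{equation}
\delta\Big(-\frac1{4\pi}\int_W\la A\wedge J\ra\Big)=\frac1{4\pi}\int_W\la A\wedge d\lambda\ra+\frac1{8\pi}\int_W\la\lambda,[J\wedge J]\ra\,.
\end{equation}
The first term cancels $\delta S_0$ and the second cancels (\ref{eq:WZ}). Thus \emph{$S$ is invariant under infinitesimal gauge transformations, including those that act non-trivially on $W$.}

Next let $\sigma$ be a smooth invariant function and rescale
\begin{equation}
G\to e^{-2\sigma}G\,,\qquad \Phi\to e^{2\sigma}\Phi\,,\qquad \Psi\to e^{5\sigma/2}\Psi\,,
\end{equation}
with $k$, $A$ and $h$ fixed. The forms $\theta$ and $H$ are unchanged, and so is $*_W$ on one-forms. The Dirac, Yukawa and quartic terms are invariant. The conformally coupled scalar Lagrangian changes by a multiple of $\nabla_M(\la\Phi^I,\Phi^I\ra\nabla^M\sigma)$. This current is $O(r^{2s-4})$ and leaves no surface term. Hence \emph{$S$ is conformally invariant on fields of order $s>1$.}

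\subsection{Supersymmetry of the action}
We supplement (\ref{eq:susy}) with $\delta h=0$. Then \emph{$\delta S=0$ at every configuration of order $s>3/2$, for every solution of (\ref{eq:cks}).}

We may assume $s\leq2$, and we take $\Psi$ to have compact support. By (\ref{eq:rules}),
\begin{equation}
\delta A\in\cS^{s-3/2}\,,\qquad \delta\Phi\in\cS^{s-5/2}\,,\qquad \delta\Psi\in\cS^{s-3}\,.
\end{equation}
The variation thus has order $s-\frac12>1$, and (\ref{eq:varS}) applies. Because of the explicit factor of $k$ we have $\delta A=O(r^{s-3/2})$, so $\delta A$ vanishes on $W$ and the second term in (\ref{eq:varS}) is zero. By (\ref{eq:local}) the first term is the integral of the divergence of a current of size $O(r^{2s-11/2})$. This is $o(r^{-3})$, so the first term vanishes as well.

On this class of fields no further term on $W$ is needed (compare~\cite{Gustavsson22}). In particular, a mass term on $W$ for the five-dimensional scalars would vanish identically, since $\phi=r\Phi=O(r^{s-1})$.

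\section{Dynamics at the fixed locus}
\label{sec:dynamics}
So far the order of the fields has been an assumption. We now show that the field equations improve any positive order to smoothness, and then draw the consequences.

\subsection{A linear estimate}
\label{sec:linear}
The field equations are hyperbolic, but they are elliptic in the directions normal to $W$. Let $P$ be the wave operator on scalars, the Dirac operator, or the exterior derivative on self-dual three-forms, and let $m\in\{1,2\}$ be its order. We claim that
\begin{equation}
\label{eq:gain}
f\in\cS^\gamma\ \text{ and }\ Pf\in\cS^{\gamma'-m}\quad\Longrightarrow\quad f\in\cS^{\gamma'}\,,
\end{equation}
whenever $m-4<\gamma<\gamma'\leq\gamma+1$ and $\gamma'\notin\mathbb Z$. Here $Pf$ is computed off $W$.

Choose an orthonormal frame that contains the vectors $\partial/\partial z^i$ along $W$. Then $P=P_0+P_1$, where $P_0$ has constant coefficients and is homogeneous of degree $m$ in $\partial_z$. Each term of $P_1$ has either fewer than $m$ derivatives in $z$ or a coefficient that vanishes on $W$. Hence $P_1f\in\cS^{\gamma+1-m}$. If $\zeta(z)$ is a cutoff function equal to one near the origin, it follows that
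\begin{equation}
q:=P_0(\zeta f)\in\cS^\mu\,,\qquad \mu=\gamma'-m>-4\,.
\end{equation}
For each $y$ this equation holds in the sense of distributions on all of $\mathbb R^4$, because the surface terms at $|z|=\rho$ are $O(\rho^3+\rho^{\gamma-m+4})$.

In each of the three cases there is a constant coefficient operator $Q_0$, homogeneous of degree $2-m$, such that $Q_0P_0$ is the Laplacian $\Delta_z$. This is clear for scalars and spinors. For three-forms, put $d_z=dz^i\wedge\partial_i$ and ${\rm div}_z=\iota_{\partial_i}\partial_i$. Then $\Delta_z={\rm div}_z\,d_z+d_z\,{\rm div}_z$, and ${\rm div}_zf=\pm*d_zf$ when $f$ is self-dual. Consequently
\begin{equation}
(\zeta f)(y,z)=\int K(z-w)\,q(y,w)\,d^4w\,,\qquad K=Q_0\Big(\frac{-1}{4\pi^2|z|^2}\Big)\,,
\end{equation}
where $K$ is homogeneous of degree $m-4$.

Derivatives in $y$ pass directly onto $q$, so we only need to bound $\partial_z^\beta$ of this integral. If $\mu-|\beta|>-4$, we move all derivatives onto $q$ and obtain the bound
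\[
C\int_{|w|\leq1}|z-w|^{m-4}\big(1+|w|^{\mu-|\beta|}\big)\,d^4w\leq C'\big(1+|z|^{\gamma'-|\beta|}\big)\,.
\]
There is no logarithm because $\gamma'\notin\mathbb Z$.

Otherwise we move derivatives onto $q$ until its index $\nu$ lies in $(-4,-3)$. This leaves $p\geq1$ derivatives, with $m+\nu-p=\gamma'-|\beta|$. We split the integral with a cutoff of radius comparable to $|z|$ around the point of evaluation, held fixed while differentiating. The remaining derivatives are placed on the source in the near region and on $K$ in the far region. The two parts are bounded by constant multiples of
\[
|z|^{\nu-p}\int_{|w-z|<|z|/2}|z-w|^{m-4}\,d^4w\,,\qquad
\int_{|w-z|>|z|/4}|z-w|^{m-4-p}\,|w|^\nu\,d^4w\,.
\]
The second integral converges since $\nu>-4$ and $m+\nu-p<0$. By scaling, both expressions are proportional to $|z|^{\gamma'-|\beta|}$. This proves (\ref{eq:gain}).

\subsection{Removal of singularities}
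\label{sec:removal}
We now prove our central statement.

\medskip\noindent
\emph{Let $(A,\Phi,\Psi)$ solve (\ref{eq:eom}) on $M_6\setminus W$ and have order $s_0>0$. Then there is an invariant gauge transformation, smooth off $W$ and tending to the identity at $W$, after which $A$, $H$, $\Phi$ and $\Psi$ extend smoothly to $M_6$. The extended fields satisfy (\ref{eq:FH}) and (\ref{eq:eom}) everywhere.}

\medskip
Fix an irrational number $\kappa$ with $0<\kappa<\min(s_0,1)$. We first pass to the radial gauge $z^iA_i=0$, a device familiar from~\cite{Uhlenbeck}. Write $z=e^\tau n$ with $|n|=1$. The required transformation solves
\[
\partial_\tau g=-(z^iA_i)\,g\,,\qquad g\to1\ \text{ as }\ \tau\to-\infty\,.
\]
The coefficient $z^iA_i$ and all its derivatives in $(\tau,n,y)$ are $O(e^{\kappa\tau})$. The path-ordered exponential therefore converges, and $g-1$ obeys the same bounds. Thus $g\in\cS^\kappa$ and the transformed fields have order $\kappa$. The map $g$ is invariant by uniqueness. It is independent of the local coordinates, being parallel transport along normal geodesics. We extend it to $M_6$ by cutting off $\log g$ with an invariant function.

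In this gauge we show by induction that
\begin{equation}
\label{eq:ind}
A\in\cS^{s-1}\,,\qquad \Phi\in\cS^{s-2}\,,\qquad \Psi\in\cS^{s-5/2}\,,\qquad H\in\cS^{s-3}
\end{equation}
for $s=\kappa,2\kappa,3\kappa,\dots$ The case $s=\kappa$ holds by section~\ref{sec:fields}. Assume (\ref{eq:ind}) and put $s'=s+\kappa$.

Assign the weights $1,2,\frac52,3$ to $A,\Phi,\Psi,H$, weight $1$ to a derivative and weight $-1$ to $k$. A field factor of weight $w_i$, possibly differentiated, lies in $\cS^{s-w_i}$. Consider a monomial with at least two field factors and $\ell$ factors of $k$, of total weight $w=\sum_iw_i-\ell$. By (\ref{eq:rules}) its index is at least the minimum of
\[
\ell+\sum_{i\in N}(s-w_i)
\]
over non-empty sets $N$ of its field factors. If $N$ has two or more elements, this number is at least $2s-w$. If $N$ has one element, it is at least $s+1-w$, since an omitted factor has weight at least one. As $\kappa\leq\min(s,1)$, the monomial lies in $\cS^{s'-w}$.

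Schematically, the non-linear terms in (\ref{eq:E}) are
\[
\begin{array}{lll}
E^I: & (\nabla A)\Phi,\ A\nabla\Phi,\ A^2\Phi,\ k^2\Phi^3,\ k\Psi^2 & (w=4)\,,\\[2pt]
E_\Psi: & A\Psi,\ k\Phi\Psi & (w=7/2)\,,\\[2pt]
E_H: & AH,\ k\Phi\nabla\Phi,\ kA\Phi^2,\ k\Psi^2 & (w=4)\,.
\end{array}
\]
The term $R\Phi$ lies in $\cS^{s-2}\subset\cS^{s'-4}$. The field equations therefore give
\[
\nabla^2\Phi\in\cS^{s'-4}\,,\qquad \slashed\nabla\Psi\in\cS^{s'-7/2}\,,\qquad dH\in\cS^{s'-4}\,.
\]
The hypotheses of (\ref{eq:gain}) hold because $s>0$ and $s'$ is irrational. We obtain (\ref{eq:ind}) at level $s'$ for $\Phi$, $\Psi$ and $H$.

It remains to improve $A$, and here the vanishing of $k$ is essential. It gives $F=\iota_kH\in\cS^{s'-2}$, and hence $f_i:=z^jF_{ji}\in\cS^{s'-1}$. In radial gauge $f_i=A_i+z^j\partial_jA_i$, and $tA_i(y,tz)\to0$ as $t\to0$. Therefore
\begin{equation}
A_i(y,z)=\int_0^1f_i(y,tz)\,dt\,.
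\end{equation}
Differentiating under the integral and using $\int_0^1t^{s'-1}dt<\infty$, we find $A_i\in\cS^{s'-1}$. For the components along $W$, (\ref{eq:rules}) then gives
\begin{equation}
\partial_iA_a=F_{ia}+\partial_aA_i-[A_i,A_a]\in\cS^{s'-2}\,.
\end{equation}
Integrating this relation and its $y$-derivatives inwards from a fixed radius yields $A_a\in\cS^{s'-1}$. This completes the induction. The fields lie in every $\cS^\gamma$ and are thus smooth, and the equations extend to $W$ by continuity.

The hypothesis $s_0>0$ cannot be relaxed to $s_0=0$. On flat $\mathbb R^{1,1}\times\mathbb C^2$, take $A=\Psi=0$ and $\Phi^I=c^I/|z|^2$ with commuting constants $c^I$, not all zero. This is the scalar profile of the self-dual string~\cite{HLW}. It solves (\ref{eq:eom}) and has order zero, and the gauge invariant function $\la\Phi^I,\Phi^I\ra$ is unbounded.

\subsection{The WZW field}
We can now describe all stationary points of $S$ of order $s>1$. By gauge invariance, a variation of $h$ is equivalent to a variation of the other fields, so it suffices to use (\ref{eq:varS}). Variations supported off $W$ give (\ref{eq:eom}). Any compactly supported one-form on $W$ extends to a smooth basic $\delta A$, by pulling back to a tubular neighbourhood and cutting off. The remaining condition is therefore
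\begin{equation}
\label{eq:B}
B+*_WB=0\,.
\end{equation}

The gauge transformation of section~\ref{sec:removal} does not change the pullback of $A$ to $W$, since $g-1$ and $\partial_yg$ tend to zero there. After this transformation $H$ is smooth, so $F=\iota_kH$ vanishes on $W$. Hence $A$ restricts to a flat connection on $W$, and $B$ is flat as well. Choose local null coordinates with $*_Wdu=du$ and $*_Wdv=-dv$. Equation (\ref{eq:B}) says that $B_u=0$, and flatness then gives $\partial_uB_v=0$. The general local solution is
\begin{equation}
\label{eq:h}
h=h_0\,\tilde h(v)\,,\qquad dh_0+Ah_0=0\,.
\end{equation}
Conversely, these conditions make (\ref{eq:varS}) vanish. We conclude that \emph{up to gauge transformations, the stationary points are the smooth solutions of (\ref{eq:FH}) and (\ref{eq:eom}) on $M_6$, together with a field $h$ that is locally of the form (\ref{eq:h}).}

The factor $\tilde h(v)$ does not enter the bulk equations. It is the opposite-chirality half of the WZW model, which was seen in the BPS sector in~\cite{LambertOwen}. As usual it is discarded in the chiral theory, which amounts to the condition $B=0$. Supersymmetry preserves this condition, since $\delta B=0$. In the chiral theory $h$ is thus a parallel frame, determined locally by $A$ up to a constant group element.

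For $\cG=\U(1)$, the bulk equations are those of the free tensor multiplet on all of $M_6$. Conversely, near a fixed point a smooth, invariant, closed and self-dual $H$ has an invariant potential $C$, and $A=-\iota_kC$ solves (\ref{eq:FH}). Near $W$ the chiral abelian theory therefore reproduces exactly the invariant solutions of the six-dimensional theory.

\subsection{The initial value problem}
Let $\Sigma$ be an invariant spacelike hypersurface, which may intersect $W$. Initial data consist of the pullbacks of $A$ and $H$ to $\Sigma$, the fields $\Phi$ and $\Psi$, and the covariant normal derivative of $\Phi$. We require them to be smooth and invariant, to have $\iota_kA=0$, and to satisfy the pullbacks of $F=\iota_kH$ and $E_H=0$. \emph{Such data extend to a smooth invariant solution of (\ref{eq:FH}) and (\ref{eq:eom}) near $\Sigma$, which is unique up to gauge transformations.}

We use Gaussian normal coordinates, $G=-dt^2+G_t$. The vector $T=\partial_t$ commutes with $k$, and we impose the gauge $\iota_TA=0$. Introduce one-forms $\Pi^I$ and substitute them for $D\Phi^I$ in $E^I$ and $j$. Consider the following system for $A$, $\Phi$, $\Pi$, $\Psi$ and an independent self-dual $H$:
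\begin{gather}
\partial_tA=\iota_T\iota_kH\,,\qquad \partial_t\Phi^I=\iota_T\Pi^I\,,\qquad \iota_T\big(D\Pi^I-[\iota_kH,\Phi^I]\big)=0\,,\nonumber\\
E^I=0\,,\qquad E_\Psi=0\,,\qquad \iota_TE_H=0\,.\label{eq:evol}
\end{gather}
Its coefficients are smooth across $W$, it is semilinear, and it contains no spatial derivatives of $A$ or $\Phi$. The principal part for $\Pi$ is the first order form of the wave equation, and that for $\Psi$ is the Dirac operator. Self-duality expresses $H$ through its spatial part $H_\Sigma$, for which the principal part is $\partial_tH_\Sigma=\pm d_5*_5H_\Sigma$. The operator $d_5*_5$ is formally skew-adjoint on three-forms in five dimensions. Hence (\ref{eq:evol}) is symmetric hyperbolic. Such a system with smooth data has a unique smooth solution near $\Sigma$ (see~\cite{Taylor}). By uniqueness the solution is invariant, and $\partial_t\iota_kA=0$ shows that $A$ stays basic.

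We must check that the constraints propagate. The forms
\[
C_1=F-\iota_kH\,,\qquad C_2^I=\Pi^I-D\Phi^I\,,\qquad C_3=E_H
\]
vanish on $\Sigma$ and are annihilated by $\iota_T$. Each therefore satisfies $\partial_tC=\iota_TDC$. Since $\iota_k*(k^\flat\wedge j)=0$, we have
\[
\partial_tC_1=\iota_T\iota_kDH=-\iota_k\iota_TE_H=0\,,\qquad
\partial_tC_2^I=-\iota_T[C_1,\Phi^I]=0\,.
\]
Thus $C_1=C_2^I=0$, and the matter equations hold in their original form. By gauge invariance of $L$ they imply $D*j=0$, and so $D*(k^\flat\wedge j)=\pm\iota_kD*j=0$. It follows that
\[
DC_3=[F\wedge H]=\tfrac12\,\iota_k[H\wedge H]=0\,,
\]
because the wedge product of two self-dual three-forms vanishes. Hence $C_3=0$, which proves existence. Any smooth solution can be brought to the gauge $\iota_TA=0$, where it solves (\ref{eq:evol}), and this proves uniqueness.

Uniqueness extends to all solutions of positive order. Two such solutions with the same data on $\Sigma\setminus W$ can both be made smooth by section~\ref{sec:removal}. Their data are then related by a gauge transformation with $dg=gA_2-A_1g$. This equation bounds all derivatives of $g$, so $g$ is smooth on $\Sigma$ and the previous argument applies. In particular, as long as the fields have positive order, no coupling supported on $W$ can change their evolution. It can only impose further constraints.

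\subsection{The multi-Taub-NUT metric}
As a check we recover the known chiral modes. Take
\begin{equation}
G=-2\,du\,dv+U\,d\vec x^{\,2}+U^{-1}\theta^2\,,\qquad U=1+\sum_nU_n\,,\qquad U_n=\frac1{2|\vec x-\vec x_n|}\,,
\end{equation}
with $*_Wdu=du$. Each centre carries a smooth closed two-form $\omega_n$ with the same duality as $dk^\flat$ and with $\iota_k\omega_n=-d(U_n/U)$~\cite{Ruback,LambertOwen}. These forms are self-dual in our orientation. For arbitrary maps $h_n(u)$ put $J_n=dh_nh_n^{-1}$ and
\begin{equation}
A=-\sum_n\frac{U_n}{U}\,J_n\,,\qquad H=\sum_nJ_n\wedge\omega_n\,,\qquad \Phi=\Psi=0\,.
\end{equation}
Every commutator term contains $du\wedge du$, so (\ref{eq:FH}) and (\ref{eq:eom}) hold. These are the solitons of~\cite{LambertOwen}. At the $n$th centre $A=-J_n$, so the chiral condition $B=0$ is solved by $h=h_n$. Far from the centres $A\approx-\sum_nJ_n/(2|\vec x|)$, which is the Coulomb field of the currents $J_n$. A distant observer thus sees one chiral current for each centre, although the gauge covariant current vanishes on $W$ itself. A similar displacement of chiral modes away from a brane intersection was found in~\cite{IKS}.

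\section{Summary and conclusion}
We have extended the gauge theory of~\cite{LO} to circle actions with fixed points. An invariant conformal Killing spinor allows only fixed loci of Kaluza-Klein monopole type. For every geometry with such a locus, the action (\ref{eq:S}) is locally finite, gauge invariant and conformally invariant on fields of order greater than one. On fields of order greater than $3/2$ it is invariant under every supersymmetry (\ref{eq:cks}).

The singularity of the five-dimensional description does not appear in its solutions. Any solution of positive order is smooth on $M_6$ after a gauge transformation, and the threshold is sharp. Smooth data evolve uniquely for a short time, the connection is flat along $W$, and the chiral WZW field is a parallel frame for it.

These statements are classical, and we have not considered large gauge transformations. As for free actions, the non-abelian theory remains a candidate for the reduction of the ADE type $(2,0)$ theory and is not derived from it. Two extensions seem natural. One is to classify the solutions of order zero, which should describe surface operators on $W$. The other is to include the supergravity backgrounds of~\cite{CJ}. An R-symmetry twist evades the argument of section~\ref{sec:geometry} and allows unequal weights as well as fixed loci of codimension two.

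\appendix
\section{Conventions and the supersymmetry identity}
\subsection{Forms and spinors}
The signature is mostly plus, and $\alpha\wedge*\beta=\frac1{p!}\alpha_{M_1\dots M_p}\beta^{M_1\dots M_p}\vol$ for $p$-forms. The matrices $\Gamma^M$ and $\Gamma^I$, with $I=6,\dots,10$, generate the real eleven-dimensional Clifford algebra. Spinors are Majorana and anticommuting, so that
\[
\bar\chi\,\Gamma^{(p)}\lambda=(-1)^{p(p+1)/2}\,\bar\lambda\,\Gamma^{(p)}\chi
\]
for an antisymmetrized product of $p$ matrices. We write $[\bar\Psi,X\Psi]=(\bar\Psi^aX\Psi^b)[T_a,T_b]$ in a basis $T_a$ of the Lie algebra.

For self-dual $H$, the matrix $\slashed H=H_{MNP}\Gamma^{MNP}$ annihilates the spinors of one six-dimensional chirality. We assign this chirality to $\Psi$ and $\eta$, and the opposite one to $\epsilon$. Then
\begin{equation}
\Gamma^M\slashed H\epsilon=6H^{MNP}\Gamma_{NP}\epsilon\,,\qquad
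\Gamma^M\slashed H\Gamma_M=0\,,\qquad
\Gamma^M\Gamma^N\Gamma_M=-4\Gamma^N\,.
\end{equation}
Together with $\slashed\nabla^2=\nabla^2-R/4$, the conditions (\ref{eq:cks}) imply
\begin{equation}
\slashed\nabla\eta=-\frac R{20}\,\epsilon\,,\qquad \slashed\nabla(\slashed k\epsilon)=-8\,\slashed k\eta\,.
\end{equation}

\subsection{The supersymmetry identity}
To derive (\ref{eq:local}), write $\delta A=\iota_kb$ with $b_{NP}=i\bar\Psi\Gamma_{NP}\epsilon$. Since $E_H$ is basic,
\[
\la\theta\wedge\delta A\wedge E_H\ra=\la b\wedge E_H\ra=\la b_{NP},\tfrac12D_MH^{MNP}-k^Nj^P\ra\,\vol\,.
\]
Put $\chi=\delta\Psi$ and $Y=\Gamma^I\slashed k\,[\Phi^I,\cdot\,]$. After integrating the Dirac term by parts, the left side of (\ref{eq:local}) minus the right side equals $i\la\bar\Psi,Z\ra\vol$, where
\begin{equation}
Z=(\slashed D+Y)\chi-E^I\Gamma^I\epsilon-\big(\tfrac12D_MH^{MNP}-k^Nj^P\big)\Gamma_{NP}\epsilon\,.
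\end{equation}
Split $\chi=\chi_0+\chi_1+\chi_2$ by degree in $\Phi$. The identities above and the Jacobi identity give
\begin{align*}
\slashed D\chi_0&=\tfrac12D_MH^{MNP}\Gamma_{NP}\epsilon\,,\\
Y\chi_0&=-\tfrac12[F_{MN},\Phi^I]\Gamma^{MN}\Gamma^I\epsilon\,,\\
\slashed D\chi_1&=\big(D^MD_M\Phi^I-\tfrac15R\Phi^I\big)\Gamma^I\epsilon+\tfrac12[F_{MN},\Phi^I]\Gamma^{MN}\Gamma^I\epsilon\,,\\
Y\chi_1&=[\Phi^I,D_M\Phi^J]\Gamma^I\Gamma^J\slashed k\Gamma^M\epsilon+4[\Phi^I,\Phi^J]\Gamma^{IJ}\slashed k\eta\,,\\
\slashed D\chi_2&=[\Phi^I,D_M\Phi^J]\Gamma^{IJ}\Gamma^M\slashed k\epsilon-4[\Phi^I,\Phi^J]\Gamma^{IJ}\slashed k\eta\,,\\
Y\chi_2&=r^2[\Phi^J,[\Phi^J,\Phi^I]]\Gamma^I\epsilon\,.
\end{align*}
Since $k^MD_M\Phi^I=0$, the fourth and fifth lines add up to $k_N[\Phi^I,D_P\Phi^I]\Gamma^{NP}\epsilon$. All terms in $Z$ without $\Psi$ therefore cancel.

For the remaining terms, let $n=k/r$ and let $\mu$ label an orthonormal frame perpendicular to $n$. Define $\Lambda^A=(\Gamma^\mu,\Gamma^I\slashed n)$ and $\epsilon'=\slashed n\epsilon$. Then
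\begin{equation}
i\la\bar\Psi,Z\ra=\frac r2\,\la\bar\epsilon'\Lambda_A\Psi,[\bar\Psi,\Lambda^A\Psi]\ra\,.
\end{equation}
The matrices $\tilde\Lambda^A=(\Gamma^\mu,\slashed n\Gamma^I)$ satisfy $\tilde\Lambda^A\Lambda^B+\tilde\Lambda^B\Lambda^A=2\eta^{AB}$, where $\eta^{AB}$ is the ten-dimensional Minkowski metric. On the sixteen components of $\Psi$, the $\Lambda^A$ are thus the chiral gamma matrices of ten dimensions. The expression vanishes by the cubic Fierz identity of ten-dimensional supersymmetric Yang-Mills theory~\cite{BSS}, which proves (\ref{eq:local}).

\begin{thebibliography}{99}
\bibitem{Witten95} E.~Witten, \emph{Some comments on string dynamics}, hep-th/9507121.
\bibitem{Seiberg} N.~Seiberg, \emph{Notes on theories with 16 supercharges}, hep-th/9705117.
\bibitem{Witten09} E.~Witten, \emph{Geometric Langlands from six dimensions}, arXiv:0905.2720.
\bibitem{LO} H.~Linander and F.~Ohlsson, \emph{$(2,0)$ theory on circle fibrations}, JHEP {\bf 01} (2012) 159, arXiv:1111.6045.
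\bibitem{CJ} C.~C\'ordova and D.~L.~Jafferis, \emph{Five-dimensional maximally supersymmetric Yang-Mills in supergravity backgrounds}, arXiv:1305.2886.
\bibitem{LambertOrchard} N.~Lambert and T.~Orchard, \emph{Null reductions of the M5-brane}, arXiv:2005.14331.
\bibitem{Gustavsson20} A.~Gustavsson, \emph{A nonabelian M5 brane Lagrangian in a supergravity background}, arXiv:2006.07557.
\bibitem{DHSV} R.~Dijkgraaf, L.~Hollands, P.~Su{\l}kowski and C.~Vafa, \emph{Supersymmetric gauge theories, intersecting branes and free fermions}, JHEP {\bf 02} (2008) 106, arXiv:0709.4446.
\bibitem{Ohlsson} F.~Ohlsson, \emph{$(2,0)$ theory on Taub-NUT: A note on WZW models on singular fibrations}, arXiv:1205.0694.
\bibitem{BakGustavsson} D.~Bak and A.~Gustavsson, \emph{M5/D4 brane partition function on a circle bundle}, arXiv:1209.4391.
\bibitem{LambertOwen} N.~Lambert and M.~Owen, \emph{Charged chiral fermions from M5-branes}, arXiv:1802.07766.
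\bibitem{Gustavsson22} A.~Gustavsson, \emph{M5 branes on $\mathbb R^{1,1}\times$Taub-NUT}, JHEP {\bf 09} (2022) 153, arXiv:2206.11440.
\bibitem{LP} N.~Lambert and C.~Papageorgakis, \emph{Nonabelian $(2,0)$ tensor multiplets and 3-algebras}, JHEP {\bf 08} (2010) 083, arXiv:1007.2982.
\bibitem{Gustavsson18} A.~Gustavsson, \emph{The non-Abelian tensor multiplet}, arXiv:1804.04035.
\bibitem{BaumSurvey} H.~Baum, \emph{Conformal Killing spinors and special geometric structures in Lorentzian geometry -- a survey}, math/0202008.
\bibitem{Baum} H.~Baum, \emph{Lorentzian twistor spinors and CR-geometry}, Diff. Geom. Appl. {\bf 11} (1999) 69.
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, section 18.2.
\bibitem{Witten92} E.~Witten, \emph{On holomorphic factorization of WZW and coset models}, Commun. Math. Phys. {\bf 144} (1992) 189.
\bibitem{Uhlenbeck} K.~Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Commun. Math. Phys. {\bf 83} (1982) 11.
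\bibitem{HLW} P.~S.~Howe, N.~D.~Lambert and P.~C.~West, \emph{The self-dual string soliton}, hep-th/9709014.
\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations III}, Springer, chapter 16.
\bibitem{Ruback} P.~J.~Ruback, \emph{The motion of Kaluza-Klein monopoles}, Commun. Math. Phys. {\bf 107} (1986) 93.
\bibitem{IKS} N.~Itzhaki, D.~Kutasov and N.~Seiberg, \emph{I-brane dynamics}, hep-th/0508025.
\bibitem{BSS} L.~Brink, J.~H.~Schwarz and J.~Scherk, \emph{Supersymmetric Yang-Mills theories}, Nucl. Phys. {\bf B121} (1977) 77.
\end{thebibliography}

\end{document}
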